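\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\def\CC{{\bf C}}
\def\RR{{\bf R}}
\def\ZZ{{\bf Z}}
\def\EE{{\mathbb E}}
\def\cN{{\cal N}}
\def\cS{{\cal S}}
\def\cT{{\cal T}}
\def\cW{{\cal W}}
\def\phi{\varphi}
\def\eps{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fl}{Fl}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\def\proof{\noindent{\bf Proof.\ }}
\def\qed{~\hbox{$\Box$}\medskip}

\begin{document}

\title{\bf Thom polynomials and Schur functions:\\
all contact singularities for large $k$}
\author{Claude}
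\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotic support and size of the Schur function expansion
of the Thom polynomial of an arbitrary contact singularity of maps
$(\CC^{\bullet},0)\to(\CC^{\bullet+k},0)$, as $k$ grows. Up to a bounded
shift, the partitions which appear are given by the lattice points of a
polyhedral cone, cut out by the ideals of the local algebra. Along every
rational ray of this cone, the coefficients agree, up to a polynomial factor,
with the best weighted B\'ezout bound supplied by the filtrations of the
algebra. It follows that the Thom polynomials of a singularity determine the
Hilbert function of its local algebra.
\end{abstract}

\section{Introduction}

The {\it Thom polynomial} of a singularity expresses, through Chern classes,
the class of the locus where a general map has this singularity. A contact
singularity of maps $(\CC^{\bullet},0)\to(\CC^{\bullet+k},0)$ is given by a
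finite dimensional local algebra $Q=\CC\oplus N$. One algebra thus produces a
whole sequence of Thom polynomials $\cT_k$, and Rim\'anyi \cite{R} raised the
problem of describing them with $k$ as a parameter.

Pragacz \cite{P} solved this problem for $I_{2,2}$, using Schur functions. He
found which partitions appear, and showed that their coefficients form a
Pascal-type triangle and grow like powers of $2$. Some features of his answer
have proved to be general. Put $d=\dim N$. By Feh\'er and Rim\'anyi \cite{FR},
\begin{equation}\label{series}
\cT_k=\sum_{m}\alpha(m)\,S_{k+m_1,\ldots,k+m_d}\,,
\end{equation}
where $m_1\ge\cdots\ge m_d\ge -k$ and the numbers $\alpha(m)$ do not depend on
$k$. By Pragacz and Weber \cite{PW}, these numbers are nonnegative. The
partitions which appear contain a rectangle determined by the corank
\cite{P}. \"Ozt\"urk and Pragacz \cite{OP} survey these results and point to
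the problem of bounding the partitions.

The numbers $\alpha(m)$ themselves are known for small algebras and for some
special families, see, e.g., \cite{FK}, \cite{LP}, \cite{O}, \cite{BS},
\cite{FR}, \cite{Ka}. The residue formulas of B\'erczi and Szenes \cite{BS}
and of Kazarian \cite{Ka}, and the localization formula of \cite{FR}, are more
general. However, they require as input the equivariant class of an orbit
closure, which must be found anew for each algebra. To our knowledge, two
basic questions have had no answer for an arbitrary singularity:
{\it which partitions appear, and how large are their coefficients?}

\smallskip

The goal of this paper is to answer both questions asymptotically, for every
contact singularity, with or without moduli. The answer is read directly from
the algebra. Choose a general flag $0=F_0\subset F_1\subset\cdots\subset F_d=N$.
For an ideal $J\subset N$, let $I(J)$ be the set of those $i$ for which
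$J\cap F_i\ne J\cap F_{i-1}$. Consider the polyhedral cone
$$
\Gamma=\Bigl\{x_1\ge\cdots\ge x_d\ :\ \sum_i x_i=0,\ \
\sum_{i\in I(J)}x_i\le0\ \hbox{ for all ideals } J\subset N\Bigr\}.
$$
For a multiplicative filtration of $N$ with order function $v>0$, let $z_i(v)$
be the maximum of $v$ on $F_i\setminus F_{i-1}$, and put
$$
B(x)=\inf_v\ z_1(v)^{-x_1}\cdots z_d(v)^{-x_d}\,.
$$
Our main result (Theorem \ref{main}) says the following. The set of $m$ with
$\alpha(m)\ne0$ lies within a bounded distance of $\Gamma$, and contains a
translate $m^0+(\Gamma\cap\ZZ^d)$. If $\alpha(m)\ne0$ and
$x\in\Gamma\cap\ZZ^d$, then
\begin{equation}\label{rays}
\alpha(m+tx)=t^{O(1)}\,B(x)^t\qquad(t\to\infty).
\end{equation}
Moreover, $\log\alpha(m^0+x)=\log B(x)+o(\|x\|)$, uniformly on the cone. For
$I_{2,2}$, the cone is given by $x_2\ge0$ and $B(x)=2^{x_1+x_2}$. These are
the rectangle and the powers of $2$ of \cite{P}. We do not obtain the exact
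coefficients, and the polynomial precision in (\ref{rays}) is proved ray by
ray.

Let $h_j=\dim N^j/N^{j+1}$. We deduce that the sum of the Schur coefficients
of $\cT_k$ is
$$
k^{O(1)}\,\bigl(1^{h_1}2^{h_2}3^{h_3}\cdots\bigr)^k,
$$
and that the Thom polynomials determine every $h_j$ (Corollaries \ref{sum} and
\ref{hilb}).

\smallskip

We first interpret $\alpha(m)$ as the number of solutions of a system of
equations in $N$ (Lemma \ref{count}). Each filtration bounds this number by
the weighted B\'ezout theorem (Proposition \ref{upper}). The equations are far
from general among those of the same weighted degrees, and the main work is to
show that the best of these bounds is nevertheless sharp (Proposition
\ref{lower}). We prove that an optimal filtration yields a semistable graded
system, degenerate this system to a zero of a moment map, and count the
solutions of a random system there.

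Several ideas come from earlier work. Filtered nilpotent algebras underlie the
formulas of \cite{BS} and \cite{Ka}. Counting solutions by Gaussian averages is
the method of Kac and Rice, and of Shub and Smale \cite{SS}. Bounding a count
from below by a ``capacity'' follows Gurvits \cite{G}, and the passage to a
zero of the moment map follows Kempf and Ness \cite{KN}. Lemma \ref{gauss}
combines the quantum permanent of \cite{G} with the Laplace argument of Franks
and Walter \cite{FW}; see \cite{MS} for a related result in free probability.

\section{Recollections on Thom polynomials}

We follow \cite{FR}. Fix $d\ge1$ and an irreducible, locally closed,
$GL_d$-invariant set $\cN$ of commutative, associative, nilpotent
multiplications $\mu$ on $\CC^d$. By a {\it singularity} $\eta$ we mean the
class of those germs $(\CC^n,0)\to(\CC^{n+k},0)$ for which the maximal ideal
$N$ of the local algebra is isomorphic to a member of $\cN$. We put
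$$
\gamma=d^2-\dim\cN\,.
$$
If $\cN$ is one orbit, then $\eta$ is a single contact class and
$\gamma=\dim\Aut N$. We assume that $n\ge d$, and that $k$ is large enough for
the algebras in $\cN$ to occur; $k\ge{d\choose2}$ suffices. By the Thom--Damon
theorem \cite{D}, the equivariant class of the closure of $\eta$ in a jet space
is a polynomial $\cT_k$ in the classes $c_i=c_i(\CC^{n+k}-\CC^n)$, independent
of $n$.

Let ${\cal J}_n$ be the space of polynomials in $X_1,\ldots,X_n$ of degree at
most $d+1$ without constant term. A generating tuple $\phi\in N^n$ gives a
surjection ${\cal J}_n\to N$, $f\mapsto f(\phi)$. For $N$ in $\cN$, these
surjections form a locally closed subset $Y_n^0$ of the Grassmannian of
$d$-dimensional quotients of ${\cal J}_n$. Let $Y_n$ be its closure and $E$
the tautological quotient bundle. The frame bundle of $E$ over $Y^0_n$
consists of the pairs $(\mu,\phi)\in\cN\times(\CC^d)^n$ with $\phi$ generating.
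Hence $Y_n$ is irreducible of dimension $nd-\gamma$.

We use Damon's partial resolution (\cite{D}, \cite[Sect.~4]{FR}). It consists
of the points of $Y_n$ together with $n+k$ elements of the corresponding
kernel. It maps birationally onto the closure of $\eta$, because $n+k$ general
elements generate the kernel as an ideal. Therefore $\cT_k$ has degree
$dk+\gamma$ and, when the Chern classes of the source are set to zero,
\begin{equation}\label{damon}
\cT_k=\int_{Y_n}c_{\rm top}(E\otimes\CC^{n+k})\,.
\end{equation}

\section{Recollections on Schur functions}

\begin{convention} \rm
``Decreasing'' means weakly decreasing. Unlike \cite{P}, we write partitions
in decreasing order. For vectors we put $|m|=\sum m_i$ and
$z^m=\prod z_i^{m_i}$. The letter $C$ denotes positive constants, which may
change from line to line.
\end{convention}

For a partition $\lambda$, let $S_\lambda=\det(c_{\lambda_i+j-i})$, and let
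$s_\lambda(E)$ be the Schur polynomial in the Chern roots of $E$. The Cauchy
formula (cf. \cite{FP}) reads
$$
c_{\rm top}(E\otimes\CC^{p})=\sum_{\lambda\subset(p^d)}
s_{p-\lambda_d,\ldots,p-\lambda_1}(E)\,S_\lambda\,.
$$
In $\ZZ[c_1,\ldots,c_p]$, the $S_\lambda$ with $\lambda_1\le p$ are linearly
independent and the others vanish. So (\ref{damon}) gives (\ref{series}), with
\begin{equation}\label{alpha}
\alpha(m)=\int_{Y_n}s_{n-m_d,\ldots,n-m_1}(E)
\end{equation}
for decreasing $m\in\ZZ^d$ with $|m|=\gamma$, and any $n\ge\max(d,m_1)$. For
other $m$ we put $\alpha(m)=0$. The class of $Y_n$ in the Grassmannian is
nonzero, so some $\alpha(m)$ is nonzero.

Let $F_\bullet$ be a complete flag in $N$, and let
$0=\nu_0\le\nu_1\le\cdots\le\nu_d$ be integers. We shall study systems of the
form
\begin{equation}\label{system}
f_j(\phi)\in F_{i-1}\qquad\hbox{for}\quad\nu_{i-1}<j\le\nu_i,\quad
i=1,\ldots,d\,.
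\end{equation}
A basis $e_1,\ldots,e_d$ is {\it adapted} if $e_i\in F_i\setminus F_{i-1}$. In
such a basis, (\ref{system}) says that the $i$th coordinate of $f_j(\phi)$
vanishes for all $j\le\nu_i$.

For $f_j\in{\cal J}_n$, this is a system of equations on the flag bundle
$\Fl(E)\to Y_n$. A point of $\Fl(E)$ over $Y_n^0$ is a pair $(\mu,\phi)$, with
the standard flag of $\CC^d$, taken up to a change of adapted basis. The next
lemma is a form of the enumerative proof of positivity due to Klyachko and
Kazarian (cf. \cite{OP}).

\begin{lemma}\label{count}
Let $m,n$ be as in (\ref{alpha}), and $\nu_i=n-m_i+i-1$. For any
$f_j\in{\cal J}_n$, the system (\ref{system}) has at most $\alpha(m)$ isolated
solutions on $\Fl(E)$. For general $f_j$ it has exactly $\alpha(m)$ solutions,
and they lie in any dense open set prescribed in advance.
\end{lemma}
\proof
The solutions are the zeros of a section of
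$\bigoplus_i(E/F_{i-1})^{\oplus(\nu_i-\nu_{i-1})}$. Such sections generate this
bundle, and its rank $\sum\nu_i$ equals $\dim\Fl(E)$. Its top Chern class is
$\prod c_1(F_i/F_{i-1})^{\nu_i}$, which pushes forward to the integrand of
(\ref{alpha}) (cf. \cite{FP}). The assertions follow from Bertini's theorem and
the positivity of intersections in globally generated bundles
\cite[Ch.~12]{F}.
\qed

\section{Filtrations and the B\'ezout bound}

For a later induction, we work with {\it pairs} $(A,N)$. Here $A$ is a finite
dimensional commutative local algebra, and $N$ is a proper ideal of dimension
$d\ge1$ with a complete flag $F_\bullet$ of subspaces. Note that $N^{d+1}=0$. By
an {\it ideal} we mean an ideal of $A$ contained in $N$. The main example is
$A=\CC\oplus N$.

\begin{definition}
A filtration is a function $v:N\to(0,\infty]$, infinite only at $0$, such that
the sets $\{v\ge w\}$ are ideals and $v(ab)\ge v(a)+v(b)$. Its weight vector
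$z$ is given by $z_i=\max\{v(a):a\in F_i\setminus F_{i-1}\}$. The set of all
weight vectors is denoted by $\cW$.
\end{definition}
An example is the {\it adic} filtration $v(a)=\max\{j:a\in N^j\}$.

Choose an adapted basis with $v(e_i)=z_i$. Then
$$
v\Bigl(\sum a_ie_i\Bigr)=\min\{z_i:a_i\ne0\}\,.
$$
Otherwise some nonzero combination of vectors $e_i$ of one weight $w$ would
have $v>w$, contrary to the maximality of the last $z_i$ involved. In
particular, the filtration induced on $N/F_{i-1}$ has weights $z_i,\ldots,z_d$.
We also see that a positive vector $z$ lies in $\cW$ if and only if there is an
adapted basis with the following property: $e_ie_j$ involves only the $e_l$
with $z_l\ge z_i+z_j$, and $Ae_i$ involves only the $e_l$ with $z_l\ge z_i$.
Hence $\cW$ is the set of positive vectors in a finite union of closed
polyhedral cones.

\begin{definition}
For $x\in\RR^d$ and an ideal $J$, put $\deg_xJ=\sum_{i\in I(J)}x_i$, where
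$I(J)=\{i:J\cap F_i\ne J\cap F_{i-1}\}$. Let $\Gamma$ be the cone of decreasing
$x$ such that $|x|=0$ and $\deg_xJ\le0$ for all ideals $J$. For $|x|=0$, put
$B(x)=\inf_{z\in\cW}z^{-x}$.
\end{definition}
There are only finitely many sets $I(J)$, so $\Gamma$ is a rational polyhedral
cone.

For $\mu\in\cN$, take $N=\CC^d$ with the standard flag, and $A=\CC\oplus N$.
Then $\cW$ and the sets $I(J)$ depend only on the patterns of zeros that the
structure constants can have in adapted bases. Each pattern occurs on a
constructible subset of $\cN$. So $\cW$, $\Gamma$ and $B$ are constant on a
dense open set $\cN^0\subset\cN$, stable under changes of adapted basis. These
are the $\cW$, $\Gamma$ and $B$ {\it of the singularity} $\eta$.

An ideal $0\ne J\ne N$ gives pairs $(A,J)$ and $(A/J,N/J)$ with the induced
flags. We write $x'$ and $x''$ for the restrictions of a vector $x$ to $I(J)$
and to its complement.

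\begin{lemma}\label{glue}
Let $z'$, $z''$ be weight vectors of $(A,J)$, $(A/J,N/J)$. There are vectors
$\tilde z$, arbitrarily close to $z'$, such that for all large $R$ the vector
equal to $R\tilde z$ on $I(J)$ and to $z''$ elsewhere lies in $\cW$.
Consequently, for $|x|=0$:

\noindent
(i) if $\deg_xJ>0$, then $B(x)=0$;

\noindent
(ii) if $\deg_xJ=0$, then $B(x)\le B(x')B(x'')$.
\end{lemma}
\proof
Let $v'$, $v''$ be the filtrations. For $0\ne a\in J$, let $\ell(a)\in[1,d]$ be
the least $\ell$ such that $v'(ca)>v'(a)$ for all $c\in N^\ell$. If $c\in N$
and $v'(ca)=v'(a)$, then $\ell(ca)<\ell(a)$. If $v'(ab)=v'(a)+v'(b)$, then
$\ell(ab)\le\ell(a)$. Hence, for small $\delta>0$, the function
$\tilde v=v'-\delta\ell$ is a filtration of $(A,J)$, and
$\tilde v(ca)\ge\tilde v(a)+\delta$ for $c\in N$. Put $v=R\tilde v$ on $J$, and
$v(a)=v''(a+J)$ outside $J$. This is a filtration as soon as
$R\delta\ge\max z''_i$ and $R\min\tilde v\ge2\max z''_i$, and it has the
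required weight vector $z$. Both consequences follow from
$z^{-x}=R^{-\deg_xJ}\,\tilde z^{-x'}(z'')^{-x''}$.
\qed

We recall the weighted B\'ezout theorem. {\it Give the variables positive
weights, and let some polynomials have weighted degrees at most $\delta_j$,
where $\delta_j\ge1$. Then the number of their isolated common zeros is at most
$\prod\delta_j$ divided by the product of the weights.} To reduce this to the
usual theorem, order the $\delta_j$ decreasingly, add to each polynomial a
general combination of the later ones, and keep as many as there are variables.
Then approximate the weights by rationals, clear denominators, and replace each
variable by the corresponding power of a new one.

\begin{proposition}\label{upper}
There is a constant $C$, depending only on $\eta$, with the following property.
Let $z\in\cW$ have smallest entry $1$ and largest entry $\rho$. Then for every
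$m$, with $n=d+1+\max|m_i|$,
$$
\alpha(m)\le(n\rho)^C\,z^{-m}\,.
$$
\end{proposition}
\proof
Let $P$ be the set of triples $(i,j,l)$ with $z_l\ge z_i+z_j$. Let
$\cN_P\subset\CC^P$ consist of those $\mu\in\cN$ whose structure constants
$\mu_{ij}^l$ vanish outside $P$. There are finitely many $P$, so the closure of
$\cN_P$ is given by boundedly many equations of bounded degree.

Take a general system from Lemma \ref{count}, with all solutions lying over
$\cN^0$. Let $D\subset\overline{\cN_P}\times(\CC^d)^n$ be defined by
(\ref{system}). The pairs $(\mu,\phi)\in D$ with $\mu\in\cN_P$ and $\phi$
generating form an open subset of $D$. Since $z\in\cW$, this subset maps onto
the set of $\alpha(m)$ solutions, with fibres of dimension at most $d^2$. So
for some $r\le d^2$, the set $D$ has at least $\alpha(m)/(d^2+1)$ components of
dimension $r$. Adding $r$ general affine linear equations, we get at least that
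many isolated zeros.

Give the $i$th coordinate of each $\phi_s$ weight $z_i$, and each structure
constant weight $1/n$. By the definition of $P$, the $i$th coordinate of
$f_j(\phi)$ has weighted degree at most $z_i+d/n\le z_i(1+d/n)$. Therefore
$$
\alpha(m)\le C\rho^{d^2}n^{d^3}(1+d/n)^{|\nu|}\prod_iz_i^{\nu_i-n}\,.
$$
It remains to note that $\nu_i\le3n$ and $\nu_i-n=-m_i+i-1$.
\qed

\section{Random equations}

This section supplies the analytic part of the lower bound. Gaussian vectors
are complex, centred and circularly symmetric. We shall use the following
{\it monotonicity property}: if $\Pi$ is a holomorphic polynomial and the
covariance of a Gaussian vector $g$ increases, then $\EE|\Pi(g)|^2$ does not
decrease. Indeed, $\Pi(g)$ is the mean of $\Pi(g+g')$ over an independent
Gaussian vector $g'$.

We fix Hermitian spaces $V$ and $W_i$, with $\dim V=d$, and integers $p_i\ge0$
and $n\ge1$. We put $M=nt$, where $t$ is a large integer.

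\begin{lemma}\label{gauss}
Let $\xi_i$ be Gaussian vectors in $\Hom(V,W_i)$, and put
$T_i(Y)=\EE\,\xi_iY\xi_i^*$. Suppose that
$$
T_i(1)=1,\qquad\sum_ip_i\tr T_i(Y)=n\tr Y\quad\hbox{for all }Y\in\End V\,.
$$
Let $\Xi$ be the matrix with $M$ block columns and, for each $i$, with $tp_i$
block rows made of copies of $\xi_i$, all blocks being independent. Then $\Xi$
is square, and $\EE|\det\Xi|^2\ge t^{-C}(M!)^d$ for large $t$.
\end{lemma}
\proof
We discard the $i$ with $p_i=0$. Taking $Y=1$ shows that $\Xi$ is square. Let
$T(Y)$ be block diagonal, with $tp_i$ blocks $T_i(Y)$. Index the columns of
$\Xi$ by $(s,a)$, where $s\le M$ and $a\le d$. The covariance of the columns
$(s,a)$ and $(s',b)$ is $\delta_{ss'}T(E_{ab})$, where $E_{ab}$ is a matrix
unit. In Wick's formula for $\EE|\det\Xi|^2$, the pairings are thus given by
$M$ permutations of $\{1,\ldots,d\}$. Each pairing contributes the product of
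their signs times a mixed derivative of $\det T(Y)$. Summing, we get
$$
\EE|\det\Xi|^2=\det(\partial/\partial Y_{ab})^M\,\det T(Y)\,.
$$
On polynomials $\Pi(Y)$ of degree $Md$, the functional $\det(\partial)^M\Pi$ is
proportional to $\int\Pi(U)\det U^{-M}dU$, taken over the unitary group $U(V)$.
Indeed, both kill all isotypic components except the line spanned by
$\det Y^M$. By Cayley's identity
$$
\det(\partial)\det Y^s=s(s+1)\cdots(s+d-1)\det Y^{s-1},
$$
the factor of proportionality is at least $(M!)^d$. So it suffices to show that
$$
\int_{U(V)}\chi(U)^t\,dU\ge t^{-C},\qquad\hbox{where}\quad
\chi(U)=\det U^{-n}\prod_i\det T_i(U)^{p_i}\,.
$$

Write $T_i(Y)=K_i(Y\otimes1)K_i^*$ with $K_iK_i^*=1$, and let $P_i=K_i^*K_i$.
The $T_i(U)$ are contractions, so $|\chi(U)|\le1$. Equality holds exactly when
$U\otimes1$ commutes with all $P_i$. Such $U$ form the unitary group $U'$ of a
$*$-subalgebra of $\End V$, and this group is connected. We have
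$\chi(U_0U)=\chi(U_0)\chi(U)$ for $U_0\in U'$. For Hermitian $Y$, the trace
hypothesis gives
$$
\log\chi(e^{\sqrt{-1}\,Y})=-\frac12\sum_ip_i\tr\bigl(T_i(Y^2)-T_i(Y)^2\bigr)
+O(\|Y\|^3)\,.
$$
There is no linear term, so $\chi=1$ on $U'$, and $\chi$ descends to
$U'\backslash U(V)$. The trace displayed is the squared Hilbert--Schmidt norm
of $(1-P_i)(Y\otimes1)P_i$. So the quadratic term is real and negative definite
transversally to $U'$. By Laplace's method, the integral is asymptotic to a
positive multiple of $t^{-(d^2-\dim U')/2}$.
\qed

Suppose now that $V$ and the $W_i$ are orthogonally graded by positive real
numbers. Let $\Delta$ and $\Delta_i$ be the operators of multiplication by the
degree. For a Hermitian space $A$, placed in degree $0$, put
$$
\cS=A\otimes\bigoplus_{r=0}^d\Sym^rV\,.
$$
This is a graded module over $\Sym V$. We give $\Sym^rV$ the metric induced
from $V^{\otimes r}$, multiplication being the symmetrizing projection. For
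$Y\in\End V$, let $\hat Y$ be the induced $A$-linear derivation of $\cS$.

\begin{lemma}\label{balanced}
Let $\sigma_i:\cS\to W_i$ be degree preserving linear maps with
$\sigma_i\sigma_i^*=1$. Suppose that
\begin{equation}\label{moment}
\sum_ip_i\tr\bigl(\Delta_i^{-1}\sigma_i\hat Y\sigma_i^*\bigr)
=n\tr(\Delta^{-1}Y)\qquad\hbox{for all }Y\in\End V\,.
\end{equation}
Put $b=(\det\Delta)^{-n}\prod_i(\det\Delta_i)^{p_i}$. Then for large $t$ there
is a square system of equations $\sigma_i(f_j(\phi))=0$ in $\phi\in V^M$, with
$f_j\in\cS[X_1,\ldots,X_M]$ and $tp_i$ equations for each $i$, which has at
least $t^{-C}b^t$ solutions with nonzero Jacobian.
\end{lemma}
\proof
Let $\zeta$ be a Gaussian vector in $\cS$ whose components in
$A\otimes\Sym^{r-1}V$, $1\le r\le d$, are independent with covariance $r\cdot1$.
Put $\xi_i(u)=\sigma_i(\zeta u)$ for $u\in V$. Then
$\EE\,\xi_iY\xi_i^*=\sigma_i\hat Y\sigma_i^*$, which equals $\Delta_i$ for
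$Y=\Delta$. By (\ref{moment}), the vectors
$\Delta_i^{-1/2}\xi_i\Delta^{1/2}$ satisfy the hypotheses of Lemma \ref{gauss}.
So the block matrix $\Xi$ made of the $\xi_i$ satisfies
\begin{equation}\label{Xi}
\EE|\det\Xi|^2\ge t^{-C}(M!)^d\,b^t\,.
\end{equation}

Let the $f_j$ be independent copies of the random polynomial
$$
f=\sum_{r=1}^d\ \sum_{s_1,\ldots,s_r}a_{s_1\ldots s_r}X_{s_1}\cdots X_{s_r}
+t^{-1/2}\sum_s\zeta_sX_s\,.
$$
Here the $a$'s are standard Gaussian vectors in $A$, the $\zeta_s$ are copies
of $\zeta$, and all are independent. Let $\Theta(\phi)=(\sigma_if_j(\phi))_j$,
and let $\kappa(y)=(t/\pi)^{Md}e^{-t\|y\|^2}$. By the change of variables
formula,
$$
\int_{V^M}\kappa(\Theta(\phi))\,|\det D\Theta(\phi)|^2\,d\phi
$$
is the average, against the probability density $\kappa(y)$, of the number of
solutions of $\Theta(\phi)=y$ with nonzero Jacobian. The constants $y$ can be
absorbed in the $f_j$. Hence it suffices to bound the expectation of this
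integral from below by $t^{-C}b^t$.

We integrate only over those $\phi$ for which $H=\sum_s\phi_s\phi_s^*$
satisfies $1\le H\le1+1/t$. The image of Lebesgue measure under
$\phi\mapsto H$ is the Wishart measure
$\pi^{Md-d(d-1)/2}(\det H)^{M-d}\,dH/\prod_{l=1}^d(M-l)!$. So this region has
volume at least
\begin{equation}\label{vol}
t^{-C}\pi^{Md}/(M!)^d\,.
\end{equation}

Fix $\phi$ in the region. The law of $f$ is invariant under unitary changes of
the variables, so we may assume that $\phi_s=0$ for $s>d$. Write all the
coefficients in terms of one standard Gaussian vector $g$. Call a coordinate of
$g$ {\it inner} if all the indices $s$ of its coefficient are at most $d$. Then
$\Theta(\phi)=\Lambda g$, where $\Lambda$ involves only inner coordinates. The
covariance of $f(\phi)$ is $1\otimes\bigoplus_{r\ge1}\Sym^rH+t^{-1}\hat H$, so
$\Lambda\Lambda^*\le1+C/t$. Absorbing $\kappa$ in the Gaussian density, we get
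\begin{equation}\label{tilt}
\EE\bigl[\kappa(\Theta(\phi))|\det D\Theta(\phi)|^2\bigr]
=\frac{\EE'|\det D\Theta(\phi)|^2}{\pi^{Md}\det(t^{-1}+\Lambda\Lambda^*)}\,,
\end{equation}
where $\EE'$ refers to the covariance $(1+t\Lambda^*\Lambda)^{-1}$ of $g$. The
determinant in the denominator is bounded independently of $t$. The new
covariance is at least $1/(Ct)$ on the inner coordinates, and is unchanged on
the others.

For $s>d$, the derivatives $\partial_sf_j(\phi)$ depend on disjoint sets of
coordinates, none of them inner. Their covariance is at least
$1\otimes\bigoplus_rr\Sym^{r-1}H$, hence at least that of $\zeta$. For
$s\le d$, the derivatives depend only on inner coordinates. Because of the
terms $t^{-1/2}\zeta_s$, their joint covariance is at least $1/(Ct^2)$ times
that of independent copies of $\zeta$. These derivatives fill $d^2$ columns of
$D\Theta$. The monotonicity property now gives
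$$
\EE'|\det D\Theta(\phi)|^2\ge(Ct^2)^{-d^2}\,\EE|\det\Xi|^2\,.
$$
Together with (\ref{Xi}), (\ref{vol}) and (\ref{tilt}), this proves the lemma.
\qed

\section{Equations over a local algebra}

Let $(A,N)$ be a pair, let $x\in\ZZ^d$ be decreasing with $|x|=0$, and let
$n\ge\max(1,x_1)$. Put
$$
\nu_i=n-x_i\,,\qquad p_i=\nu_i-\nu_{i-1}\qquad(\nu_0=0).
$$
Take polynomials $f_j\in A[X_1,\ldots,X_n]$ with $f_j(0)\in N$. Terms of degree
greater than $d$ vanish on $N^n$ and are discarded. Then (\ref{system}) is a
system of $nd$ scalar equations in $\phi\in N^n$. A solution is {\it regular}
if the Jacobian does not vanish there.

\begin{definition}
We denote by $\beta(x,n)$ the largest number of regular solutions of such a
system.
\end{definition}
Regular solutions survive small perturbations of the equations. So the maximum
is attained for general $f_j$. For the same reason, a limit of systems with at
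most $\beta$ regular solutions has at most $\beta$ regular solutions.

\begin{lemma}\label{product}
Let $\beta(x,n)$ be computed for the pair $(\CC\oplus N,N)$ given by some
$\mu\in\cN$. Then $\alpha(m+x)\ge\alpha(m)\,\beta(x,n)$ for every $m$.
\end{lemma}
\proof
Assume $\alpha(m)\ne0$, and write $\beta=\beta(x,n)$. The multiplications for
which the corresponding number is at least $\beta$ form a constructible set
containing a classical neighbourhood of $\mu$. This set therefore contains a
dense open subset of $\cN$. By Lemma \ref{count}, there is a system for $m$, in
$n'$ variables $X'$, with exactly $\alpha(m)$ solutions $(\mu',\phi')$, all with
$\mu'$ in this set and $\phi'$ generating.

Add $n$ variables $X$ and, for each $i$, add $p_i$ equations
$f(\phi',\phi)\in F_{i-1}$ with general $f\in{\cal J}_{n'+n}$. The numbers
$\nu_i$ add up, so we get a system of Lemma \ref{count} for $m+x$. Since
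$\phi'$ generates $N$, the functions $f(\phi',\,\cdot\,)$ on $N^n$ are general
polynomials over $\CC\oplus N$ with constant term in $N$. So each of the
$\alpha(m)$ solutions extends to at least $\beta$ isolated solutions. Apply
Lemma \ref{count} again.
\qed

The following proposition is the heart of the paper.

\begin{proposition}\label{lower}
For every pair, every $x\in\Gamma\cap\ZZ^d$ and every $n\ge\max(1,x_1)$, we have
$B(x)>0$ and
$$
\beta(tx,tn)\ge t^{-C}B(x)^t\qquad\hbox{for large }t\,.
$$
\end{proposition}
\proof
We argue by induction on $d$.

\smallskip
\noindent{\it Step 1: ideals of degree zero.}
Suppose that $\deg_xJ=0$ for an ideal $0\ne J\ne N$. Then $x'$ and $x''$ lie in
the cones of $(A,J)$ and $(A/J,N/J)$. Indeed, an ideal $J_1\subset J$ has
$\deg_{x'}J_1=\deg_xJ_1$, and an ideal $J_1\supset J$ has
$\deg_{x''}(J_1/J)=\deg_xJ_1$. We claim that
\begin{equation}\label{triang}
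\beta(x,n)\ge\beta(x',n)\,\beta(x'',n)\,.
\end{equation}
Choose an adapted basis with $e_i\in J$ for $i\in I(J)$. Write the unknown as
$\phi+\psi$, where $\psi\in J^n$ and $\phi$ involves only the other basis
vectors. The coordinates $i\notin I(J)$ of (\ref{system}) form a system for
$x''$ in $\phi$ alone. For fixed $\phi$, the coordinates $i\in I(J)$ form a
system for $x'$ in $\psi$.

The pairs $(f,\phi)$ satisfying the first system form a vector bundle over the
space of all $\phi$. It is irreducible, of the same dimension as the space of
all $f=(f_j)$. Every system for $x'$ arises from such a pair, already with
$\phi=0$. So the pairs for which the second system has fewer than $\beta(x',n)$
regular solutions lie in a proper closed subset, which does not dominate the
space of all $f$. The Jacobian is block triangular, and (\ref{triang}) follows.

Applying (\ref{triang}) to $(tx,tn)$, we obtain the required estimate by
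induction and Lemma \ref{glue}(ii). Also $B(x)\ge B(x')B(x'')>0$ need not be
checked directly: we now have $\beta(tx,tn)\ge1$ for large $t$, and the
weighted B\'ezout theorem gives $\beta(tx,tn)\le z^{-tx}$ for all $z\in\cW$, so
$B(x)\ge1$.

\smallskip
\noindent{\it Step 2: an optimal filtration.}
From now on, $\deg_xJ\le-1$ for all ideals $0\ne J\ne N$. For any filtration,
the ideal $\{v>w\}$ has $I(\{v>w\})=\{i:z_i>w\}$. Hence
$$
\log z^{-x}=-\int_{\min z_i}^{\max z_i}\deg_x\{v>w\}\,\frac{dw}{w}
\ \ge\ \log\frac{\max z_i}{\min z_i}\,.
$$
Since $\cW$ is closed among positive vectors and $z^{-x}$ is invariant under
scaling, the infimum $B(x)$ is attained. Fix a filtration $v$ attaining it, and
an adapted basis with $v(e_i)=z_i$.

Let $V$ be the space $N$, with the $e_i$ orthonormal and of degree $z_i$. Put
$W_i=V/F_{i-1}$, choose a Hermitian metric on $A$, and form $\cS$. The number
$b$ of Lemma \ref{balanced} is
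\begin{equation}\label{bB}
(z_1\cdots z_d)^{-n}\prod_i(z_i\cdots z_d)^{p_i}=z^{-x}=B(x)\,.
\end{equation}
Multiplication in $A$ gives a map ${\rm ev}:\cS\to A$, which sends $\cS_w$ into
$\{v\ge w\}$ for $w>0$. Taking the component of degree $w$, we get degree
preserving surjections $\pi_i:\cS\to W_i$. Their parts of degree $w$ are denoted
by $\pi_{i,w}$.

Call a tuple of maps $\sigma_i:\cS\to W_i$ {\it admissible} if, for all $t$,
every system $\sigma_i(f_j(\phi))=0$ of the shape in Lemma \ref{balanced} has at
most $\beta(tx,tn)$ regular solutions. Limits of admissible tuples are
admissible. The tuple $(\pi_i)$ is admissible. To see this, we may drop the
degree zero part of $f(0)$. Put $f^\tau={\rm ev}(\tau^{-\hat\Delta}f)\in A[X]$.
The operator $\tau^\Delta$ preserves the flag, and
$$
\tau^{\Delta}f^\tau(\tau^{-\Delta}\phi)\longrightarrow\pi_1(f(\phi))
\qquad(\tau\to0^+).
$$

Let $G=\prod_wGL(V_w)$, where $w$ runs over the degrees in $V$. For $g\in G$,
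let $\tilde g$ be the induced automorphism of $\cS$, and put
$$
\sigma_i(g)=(\pi_i\tilde g\tilde g^*\pi_i^*)^{-1/2}\,\pi_i\tilde g\,.
$$
These maps preserve degrees and satisfy $\sigma_i(g)\sigma_i(g)^*=1$. They form
an admissible tuple, because their systems differ from those of $(\pi_i)$ by
linear changes of coordinates. By Lemma \ref{balanced} and (\ref{bB}), it
remains to find a limit of such tuples which satisfies (\ref{moment}).

\smallskip
\noindent{\it Step 3: optimality implies semistability.}
Let $u_1,\ldots,u_d$ be a homogeneous basis of $V$, and let $y\in\RR^d$. A
{\it monomial} is an element $a\otimes u_{l_1}\cdots u_{l_r}$ of $\cS$, with $a$
in a fixed basis of $A$ containing $1$. Its {\it $y$-weight} is
$y_{l_1}+\cdots+y_{l_r}$. Let $M_{i,w}$ be the largest total $y$-weight of a set
of monomials which $\pi_{i,w}$ maps to a basis of $(W_i)_w$. Put
$$
L_w(u,y)=\sum_ip_iM_{i,w}-n\sum_{\deg u_l=w}y_l\,.
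$$
We claim that
\begin{equation}\label{HM}
\sum_wL_w(u,y)/w\ge0\,.
\end{equation}

For small $\eps>0$, define a filtration $v_\eps$ as follows: $\{v_\eps\ge c\}$
is the ideal generated by the products $u_{l_1}\cdots u_{l_r}$ in $N$ with
$\sum_q(\deg u_{l_q}+\eps y_{l_q})\ge c$. This filtration refines $v$. On $V_w$
it induces the filtration spanned by the images of the monomials of degree $w$,
ordered by $y$-weight. So its weights on $N/F_{i-1}$ are the numbers
$w+\eps\omega$, where $\omega$ runs over the $y$-weights in a set of monomials
realizing $M_{i,w}$. The first equality in (\ref{bB}) holds for any weight
vector. Since $v$ is optimal, we get
$$
0\le\log\frac{z(v_\eps)^{-x}}{z^{-x}}
=\eps\sum_w\frac1w\Bigl(\sum_ip_iM_{i,w}-nM_{1,w}\Bigr)+O(\eps^2)\,.
$$
The $u_l$ of degree $w$ form a basis of $(W_1)_w$, so
$M_{1,w}\ge\sum_{\deg u_l=w}y_l$. This proves (\ref{HM}).

\smallskip
\noindent{\it Step 4: a zero of the moment map.}
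For $g\in G$, put
$$
\Psi_w(g)=\sum_ip_i\log\det(\pi_{i,w}\tilde g\tilde g^*\pi_{i,w}^*)
-n\log\det(g_wg_w^*)\,,\qquad\Psi=\sum_w\Psi_w/w\,.
$$
We show that $\Psi$ is bounded below. Consider the cone of nonnegative vectors
$(c_w)$ such that $\sum c_wL_w(u,y)\ge0$ for all $u,y$. As $u$ varies, only
finitely many functions $L_w(u,\,\cdot\,)$ occur, and they are piecewise linear
with integer coefficients. So this cone is rational polyhedral. It contains
$(1/w)$ by (\ref{HM}). Hence it suffices to bound $\sum c_w\Psi_w$ from below
for integer vectors $c$ in the cone.

For such $c$, the function $\exp\sum c_w\Psi_w(g)$ is the squared norm of
$g^{-1}\theta$, for a nonzero vector $\theta$ in a rational representation of
$G$. Namely, $\theta$ is a tensor product of top exterior powers of the
$\pi_{i,w}$, twisted by a character. A one-parameter subgroup $g(\tau)$ of $G$
acts by powers $\tau^{y_l}$ on some homogeneous basis $u$. By the Cauchy--Binet
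formula, the squared norm grows like $|\tau|^{2\sum c_wL_w(u,y)}$ as
$\tau\to\infty$, and so it does not tend to $0$. By the Hilbert--Mumford
criterion \cite{Ke}, the closure of $G\theta$ does not contain $0$. This is the
required bound.

A smooth function which is bounded below on a complete Riemannian manifold has
points with arbitrarily small gradient. We apply this to $\Psi$ and a
left-invariant metric on $G$, and get a sequence $g_q$. For Hermitian degree
preserving $Y$,
$$
\frac{d}{ds}\Big|_{s=0}\Psi(ge^{sY/2})
=\sum_ip_i\tr\bigl(\Delta_i^{-1}\sigma_i(g)\hat Y\sigma_i(g)^*\bigr)
-n\tr(\Delta^{-1}Y)\,.
$$
The maps $\sigma_i(g_q)$ lie in a compact set. A limit of a subsequence
satisfies (\ref{moment}) for these $Y$, hence by linearity for all degree
preserving $Y$. If $Y$ is homogeneous of nonzero degree, both sides of
(\ref{moment}) vanish. This completes the proof.
\qed

\section{Thom polynomials for large $k$}

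We can now put the two bounds together.

\begin{theorem}\label{main}
Let $\eta$ be any singularity, with Schur coefficients $\alpha(m)$, cone
$\Gamma$ and function $B$.

\smallskip\noindent
(i) All $m$ with $\alpha(m)\ne0$ lie within a bounded distance of $\Gamma$.
There is $m^0$ such that $\alpha(m^0+x)\ne0$ for all $x\in\Gamma\cap\ZZ^d$.

\smallskip\noindent
(ii) If $\alpha(m)\ne0$ and $x\in\Gamma\cap\ZZ^d$, there is a constant $C$ such
that for all large integers $t$,
$$
t^{-C}B(x)^t\ \le\ \alpha(m+tx)\ \le\ t^{C}B(x)^t\,.
$$

\noindent
(iii) The function $\log B$ is nonnegative, concave and continuous on $\Gamma$.
For $m^0$ as in (i), and uniformly for $x\in\Gamma\cap\ZZ^d$ with
$\|x\|\to\infty$,
$$
\log\alpha(m^0+x)=\log B(x)+o(\|x\|)\,.
$$
\end{theorem}
\proof
We compute $\beta$ for a fixed $\mu\in\cN^0$.

(i) Let $\alpha(m)\ne0$, and let $0\ne J\ne N$ be an ideal. Apply Proposition
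\ref{upper} to the weight vectors of Lemma \ref{glue}, with $\min z''_i=1$. As
$R\to\infty$, the bound is $O(R^{C-\deg_mJ})$. Hence $\deg_mJ\le C$. So $m$
satisfies the finitely many linear conditions defining $\Gamma$ up to a bounded
error, and its distance from $\Gamma$ is bounded.

Let $y_1,\ldots,y_r$ generate the semigroup $\Gamma\cap\ZZ^d$. By Proposition
\ref{lower} and Lemma \ref{product}, there is $t_0$ such that adding $ty_a$, for
any $t\ge t_0$ and any $a$, preserves the nonvanishing of $\alpha$. Take
$m^0=m+t_0\sum y_a$, where $\alpha(m)\ne0$.

(ii) The lower bound follows from Lemma \ref{product} and Proposition
\ref{lower}. Let $B_\rho$ be the minimum of $z^{-x}$ over those $z\in\cW$ with
smallest entry $1$ and largest entry at most $\rho$. This is a semialgebraic
function of $\rho$, which decreases to $B(x)>0$. So
$B_\rho\le B(x)(1+\rho^{-\delta})$ for some $\delta>0$ and all large $\rho$. Now
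use Proposition \ref{upper} with a minimizing $z$ for $\rho=t^{1/\delta}$.

(iii) As an infimum of linear functions, $\log B$ is concave, positively
homogeneous and upper semicontinuous. It is nonnegative at the integer points
of $\Gamma$ by (ii), hence on $\Gamma$. A finite concave function on a polyhedron
is lower semicontinuous \cite[Theorem 10.2]{Ro}. So $\log B$ is continuous.

Fix $\eps>0$. By compactness, there are finitely many $z\in\cW$ such that for
each $x\in\Gamma$ one of them satisfies $\log z^{-x}\le\log B(x)+\eps\|x\|$.
Proposition \ref{upper} then gives the upper estimate.

For the lower estimate, divide $\Gamma$ into rational simplicial cones. By
continuity, we may take them so narrow that, for $x=\sum c_ay_a$ in a cone with
generators $y_a$,
$$
\log B(x)\le\sum c_a\log B(y_a)+\eps\|x\|\,,\qquad\sum c_a\|y_a\|\le2\|x\|\,.
$$
By Proposition \ref{lower}, after replacing the $y_a$ by multiples we have
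$\log\beta(y_a,n_a)\ge\log B(y_a)-\eps\|y_a\|$ for suitable $n_a$. For integer
$x$, the vector $x-\sum\lfloor c_a\rfloor y_a$ lies in $\Gamma\cap\ZZ^d$. So (i)
and Lemma \ref{product} give
$$
\log\alpha(m^0+x)\ge\sum\lfloor c_a\rfloor\log\beta(y_a,n_a)
\ge\log B(x)-3\eps\|x\|-O(1)\,.\quad\Box
$$

\medskip

We next evaluate $B$ in some distinguished directions. Let
$h_j=\dim N^j/N^{j+1}$ for a general $N$ in $\cN$. Let $w_1\le\cdots\le w_d$ be
the sequence in which each $j$ occurs $h_j$ times.

\begin{proposition}\label{adic}
For $0\le r\le d$, the maximum of $B(x)$ over those $x\in\Gamma$ with
$x_d\ge-1$ and $x_1,\ldots,x_{d-r}\ge0$ equals $w_{d-r+1}\cdots w_d$. It is
attained at a rational point.
\end{proposition}
\proof
Take the flag of a general basis $e_1,\ldots,e_d$ of $N$. The adic filtration
has weight vector $w$, so $B(x)\le w^{-x}\le w_{d-r+1}\cdots w_d$.

For the converse, put $h=h_1$. Since $w_1=\cdots=w_h=1$ and $B(0)=1$, we may
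assume that $0<r\le d-h$. Let $j\ge2$ satisfy $\dim N^{j+1}<r\le\dim N^j$. Choose
reals $\omega_1<\cdots<\omega_h$, linearly independent over the rationals. In
each degree $l\ge j$, list the monomials $e^u$ in $e_1,\ldots,e_h$ by increasing
$\langle\omega,u\rangle$. Retain those which are independent of the earlier ones
modulo $N^{l+1}$; in degree $j$, stop after retaining $r-\dim N^{j+1}$ of them.
We get a set ${\cal U}$ of $r$ exponents. Put
$$
y=\sum_{u\in{\cal U}}u/|u|\,,\qquad
x=(y_1,\ldots,y_h,0,\ldots,0,\underbrace{-1,\ldots,-1}_{r})\,.
$$
In each degree, this greedy choice minimizes $\sum\langle\omega,u\rangle$ among
independent sets of its size. The basis is general, so independence is
preserved by permutations of $e_1,\ldots,e_h$. It follows that $\sum u$ is
decreasing in each degree. Hence $x$ is decreasing, and $|x|=0$.

The span of the retained monomials lies in $N^2$, and so meets $F_h$ trivially.
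As $e_{h+1},\ldots,e_d$ are general, this span is a complement of $F_{d-r}$. Let
$v$ be any filtration, and $\tilde e$ an adapted basis with $v(\tilde e_i)=z_i$.
Each $\tilde e^u$ is a nonzero multiple of $e^u$ plus earlier monomials. So the
$\tilde e^u$, $u\in{\cal U}$, also form a basis of $N/F_{d-r}$, a filtered space
with weights $z_{d-r+1},\ldots,z_d$. By the inequality between the arithmetic
and geometric means,
$$
z_{d-r+1}\cdots z_d\ \ge\ \prod_{u\in{\cal U}}v(\tilde e^u)
\ \ge\ \prod_{u\in{\cal U}}\langle u,z\rangle
\ \ge\ z_1^{y_1}\cdots z_h^{y_h}\prod_{u\in{\cal U}}|u|\,.
$$
Thus $B(x)\ge\prod|u|=w_{d-r+1}\cdots w_d$. Finally, $x\in\Gamma$ by Lemma
\ref{glue}(i).
\qed

\begin{corollary}\label{sum}
For large $k$, the sum of the Schur coefficients of $\cT_k$ lies between
$k^{-C}\bigl(\prod_jj^{h_j}\bigr)^k$ and $k^{C}\bigl(\prod_jj^{h_j}\bigr)^k$.
\end{corollary}
\proof
The number of terms in (\ref{series}) is polynomial in $k$, and $m_i\ge-k$. So
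Proposition \ref{upper}, with $z=w$, gives the upper bound. For the lower bound,
take $x$ from Proposition \ref{adic} with $r=d$, a common denominator $q$ of its
entries, and $m$ with $\alpha(m)\ne0$. Apply Theorem \ref{main}(ii) to $m+tqx$,
where $t=\lfloor(k+m_d)/q\rfloor$.
\qed

\begin{corollary}\label{hilb}
If two singularities have the same Thom polynomial for infinitely many $k$,
then their (general) local algebras have the same Hilbert function.
\end{corollary}
\proof
Comparing degrees, we see that they have the same $d$. By (\ref{series}), they
have the same function $\alpha$. By Theorem \ref{main}, they have the same
$\Gamma$ and $B$. Proposition \ref{adic} recovers $w_d,w_{d-1},\ldots,w_1$ from
these data.
\qed

We finish with examples. For Mather's series, with $2\le a\le b$, we have the
following values. The third column lists the conditions which define $\Gamma$
among decreasing vectors with $|x|=0$.
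$$
\begin{array}{l|c|c|c}
\hbox{local algebra}&d&\Gamma&\prod j^{h_j}\\ \hline
A_d:\ \CC[[X]]/(X^{d+1})&d&\hbox{none}&d!\\
I_{a,b}:\ \CC[[X,Y]]/(XY,X^a+Y^b)&a+b-1&x_2\ge0&(a-1)!\,b!\\
III_{a,b}:\ \CC[[X,Y]]/(XY,X^a,Y^b)&a+b-2&x_2\ge0\ge x_{d-1}&(a-1)!\,(b-1)!
\end{array}
$$
To check the cones, note that the ideals of $A_d$ are the powers of $N$, which
impose no condition. In the other two cases the ideals are $(X^i,Y^j)$ and
$(X^i+\tau Y^j)$, so they move in families of dimension at most one. For a
general flag, an ideal of codimension $c$ in $N$ can then impose only
$x_1+\cdots+x_c\ge0$ or $x_1+\cdots+x_{c-1}+x_{c+1}\ge0$. These hold
automatically, except for the second one when $c=1$ or $c=d-1$. The case $c=1$
occurs for both series. The case $c=d-1$ requires a socle of dimension two, and
occurs only for $III_{a,b}$.

For $III_{2,3}$, the cone is the ray through $(1,0,-1)$, and $B=2$ at this
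point. This agrees with the formula
$\cT_k=\sum_{i\ge1}2^iS_{k+1+i,\,k+2,\,k+2-i}$ of \cite{O}, \cite{FR}.

For $I_{2,2}$, every weight vector satisfies $z_3\ge2z_1$ and $z_3\ge z_1+z_2$,
because $e_1^2\ne0$ and the multiplication form on $F_2$ is nondegenerate. Hence
on $\Gamma$ we have
$$
z^{-x}=(z_3/z_1)^{x_1-x_2}\bigl(z_3^2/(z_1z_2)\bigr)^{x_2}\ge2^{x_1+x_2},
$$
with equality for $z=(1,1,2)$. The exact coefficient, from \cite{P}, is
$$
\alpha(2+x_1,\,2+x_2,\,x_3)=\sum_{i=x_2+1}^{x_1+1}{x_1+x_2+1\choose i}\,,
$$
which is indeed $2^{x_1+x_2}$ up to a polynomial factor.

In general, the adic filtration is not optimal and $\log B$ is not linear. Take
$\CC[[X,Y]]/(X,Y)^3$ and $x=(2-\theta,1+\theta,-1,-1,-1)$, where
$0<\theta\le1/2$. We have $z_3z_4z_5\ge4z_1z_2(z_1+z_2)$, with equality for the
monomial filtrations in $e_1,e_2$. Minimizing over $z_1,z_2$ gives
$$
B(x)=4\,\theta^{-\theta}(1-\theta)^{\theta-1}\,,
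$$
whereas the adic filtration gives only the bound $8$.

\end{document}
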